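\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\s}{\sigma}
\newcommand{\twow}{2^{<\omega}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\deltwo}{\Delta^0_2}
\newcommand{\LK}{\mathcal{LK}}
\newcommand{\KT}{\mathcal{KT}}
\newcommand{\restr}[2]{#1{\upharpoonright}_{#2}}

\title{On $\deltwo$-Bounded Complexity and Compressive Power without Injury}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A real is \emph{$\deltwo$-bounded $K$-trivial}, or \emph{$\deltwo$-bounded low for $K$}, if it satisfies the inequality defining the corresponding classical notion to within every $\deltwo$ order. Herbert proved that every real is computable from a $\deltwo$-bounded $K$-trivial real, using an injury construction on a tree of guesses. We replace that construction by a one-line definition and a short verification. The real we define from $B$ has exactly the degree of $B\oplus\emptyset''$. We then give a finite extension proof of Herbert's other principal result, that a $\deltwo$-bounded low for $K$ real need not be low for $\Omega$ or weakly low for $K$.
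\end{abstract}

\section{Introduction}

Prefix-free Kolmogorov complexity offers two ways of saying that a real $A$ holds little information. Its initial segments may be as easy to describe as their lengths, in which case $A$ is \emph{$K$-trivial}. Or it may, as an oracle, shorten descriptions by only a bounded amount, in which case $A$ is \emph{low for $K$}. Nies \cite{nies} proved that these properties are equivalent. Herbert \cite{herbert} showed that they come far apart once a slowly growing error is allowed. Our purpose is to give short proofs of his separation theorems.

We write $\restr{A}{n}$ for the first $n$ bits of $A\in 2^\omega$, $\preceq$ for the prefix relation, and $\leq^+$ for inequality up to an additive constant. We fix a universal prefix-free oracle machine $\U$, which defines $K^A$ and $K=K^\emptyset$. Numbers and tuples are coded as strings, and $K(x\mid z)$ is conditional complexity. We use the following textbook facts \cite{dh}, and their relativizations, without comment. A fixed partial recursive function raises complexity by at most a constant, and
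\[
K(x,z)\leq^+ K(z)+K(x\mid z)\leq^+K(z)+K(x),
\]
\[
K^A(\s)\leq^+K(\s)\leq^+2|\s|,\qquad K(n)\leq^+2\log_2(n+1)\leq^+ n.
\]
An \emph{order} is a nondecreasing unbounded function $\omega\to\omega$.

\begin{definition}[Herbert \cite{herbert}]
Let $A$ be a real.
\begin{itemize}
\item $A\in\KT(\deltwo)$ if $K(\restr{A}{n})\leq^+K(n)+f(n)$ for every $\deltwo$ order $f$.
\item $A\in\LK(\deltwo)$ if $K(\s)\leq^+K^A(\s)+f(|\s|)$ for every $\deltwo$ order $f$.
\end{itemize}
The constants may depend on $A$ and $f$, but not on $n$ or $\s$.
\end{definition}

Using orders $F$ on strings, arranged length-lexicographically, gives the same class $\LK(\deltwo)$, since $F(\s)\geq F(0^{|\s|})$.

The level $\deltwo$ is the natural one. Csima and Montalb\'an \cite{cm} found a $\Delta^0_4$ order so slow that $K$-triviality up to that order implies $K$-triviality. Baartse and Barmpalias \cite{bb} lowered this to $\Delta^0_3$, and showed that each $\deltwo$ order admits uncountably many reals; see also \cite{bdnm}. On the side of lowness for $K$, Herbert \cite{perfect}, building on Hirschfeldt and Weber \cite{hw}, constructed a perfect subset of $\LK(\deltwo)$.

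The constructions in \cite{perfect,herbert} treat all $\deltwo$ orders at once by guessing which recursive approximations are suitable, a $\Pi^0_3$ question, and repairing a tree as the approximations change. We use instead a single sequence $(t_k)$. It outgrows every $\deltwo$ function, yet $t_k$ can be recovered from any upper bound for it, given $k$ and one number $e_k\leq k$.

Let $(W_e)$ be an effective list of the r.e.\ subsets of $\omega\times\omega$, with $W_0=\emptyset$, enumerated so that a pair $(k,n)$ can enter only at a stage greater than $n$. The \emph{$k$th column} of $W_e$ is $\{n:(k,n)\in W_e\}$. Let $t(e,k,s)$ be the last stage $\leq s$ at which this column receives a new element, or $0$ if there is none. This function is recursive, and nondecreasing in $s$. Put
\[
t_k=\max\bigl\{\lim_s t(e,k,s) : e\leq k\text{ and the $k$th column of $W_e$ is finite}\bigr\},
\]
and let $e_k\leq k$ be the least index attaining the maximum. Then
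\begin{equation}\label{recover}
t(e_k,k,s)=t_k\quad\text{for all }s\geq t_k.
\end{equation}
The sequence $(t_k)$ is a variant of the beeping busy beaver function \cite{aaronson}, and its growth rate follows from a familiar use of the Limit Lemma.

\begin{prop}\label{growth}
If $h:\omega\to\omega$ is recursive and $f$ is a $\deltwo$ order, then $h(k)\leq^+f(t_k)$.
\end{prop}

\begin{proof}
The function $g(k)=\min\{n:f(n)\geq h(k)\}$ is $\deltwo$, so it has a recursive approximation $(g_s)$. Choose $e$ with $W_e=\{(k,g_s(k)):k,s\in\omega\}$. The $k$th column of $W_e$ is finite and contains $g(k)$. For $k\geq e$ we therefore have $t_k>g(k)$, and so $f(t_k)\geq h(k)$.
\end{proof}

Section 2 deduces Herbert's main theorem, that $\KT(\deltwo)$ is cofinal in the Turing degrees. Section 3 uses the same sequence to separate $\LK(\deltwo)$ from weak lowness for $K$. Section 4 records two questions.

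\section{Cofinality}

Coding a real at widely spaced positions is a standard way to keep initial segment complexity low, and it underlies the constructions in \cite{bb,herbert}. The difficulty is that the positions must themselves be described. If the spacing is given by $(t_k)$, then \eqref{recover} lets the length of an initial segment do nearly all of this work.

\begin{thm}[{Herbert \cite[Theorem 2.1]{herbert}}]\label{main}
Every real $B$ is computable from some $A\in\KT(\deltwo)$.
\end{thm}

\begin{proof}
Let
\[
A=0^{2t_0+B(0)}\,1\;0^{2t_1+B(1)}\,1\;0^{2t_2+B(2)}\,1\cdots.
\]
The number of zeros in the $k$th block has parity $B(k)$, so $A\geq_TB$.

Suppose $\restr{A}{n}$ contains exactly $m$ ones. Ignoring finitely many $n$, we may assume $m\geq1$. Then $\restr{A}{n}$ consists of the first $m$ blocks followed by zeros. For $k<m$ we have $t_k<n$, so $t_k=t(e_k,k,n)$ by \eqref{recover}. Hence $\restr{A}{n}$ can be computed, uniformly, from $n$ and the string
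\[
0^{2e_0+B(0)}\,1\cdots0^{2e_{m-1}+B(m-1)}\,1.
\]
Since $e_k\leq k$, this string has length at most $m(m+1)$. Now let $f$ be any $\deltwo$ order. Proposition~\ref{growth}, with $h(k)=2(k+1)(k+2)$, gives
\[
K(\restr{A}{n})\leq^+K(n)+2m(m+1)\leq^+K(n)+f(t_{m-1})\leq K(n)+f(n).\qedhere
\]
\end{proof}

Herbert remarks that the reals from his construction compute a $\Pi^0_3$-complete set. The explicit definition saves a jump and determines the degree exactly.

\begin{cor}\label{degrees}
Every Turing degree $\mathbf{b}\geq\mathbf{0}''$ contains a member of $\KT(\deltwo)$.
\end{cor}

\begin{proof}
We check that $A\equiv_TB\oplus\emptyset''$. Clearly $A\equiv_TB\oplus(t_k)_{k\in\omega}$, and $\emptyset''$ computes $(t_k)$. Conversely, $(t_k)$ computes $\emptyset'$: if $W_e=\emptyset'\times\{0\}$ and $k\geq e$, then $k\in\emptyset'$ exactly when $(k,0)$ enters $W_e$ by stage $t_k$. Next choose $e$ so that, for all $k$, the $k$th column of $W_e$ is the $k$th r.e.\ subset of $\omega$. For $k\geq e$ this set is finite exactly when the column receives nothing after stage $t_k$, which $\emptyset'$ can decide given $t_k$. So $(t_k)$ computes the $\Sigma^0_2$-complete index set of the finite sets.
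\end{proof}

The failure of Nies's theorem for the bounded notions now follows by the argument in \cite{herbert}. For $F:\twow\to\omega$, let $\LK(F)$ be the set of $A$ with $K(\s)\leq^+K^A(\s)+F(\s)$.

\begin{cor}[Herbert]\label{separate}
If $\LK(F)\neq2^\omega$, then $\KT(\deltwo)\nsubseteq\LK(F)$. Moreover, $\LK(\deltwo)\subsetneq\KT(\deltwo)$.
\end{cor}

\begin{proof}
The classes $\LK(F)$ and $\LK(\deltwo)$ are closed downwards under $\leq_T$. By Theorem~\ref{main}, the only such class containing $\KT(\deltwo)$ is $2^\omega$. The inclusion $\LK(\deltwo)\subseteq\KT(\deltwo)$ holds because $K^A(\restr{A}{n})\leq^+K(n)$. Equality would make both classes $2^\omega$, but no Martin-L\"of random real is in $\KT(\deltwo)$.
\end{proof}

\section{Weak Lowness}

Lowness for $K$ can also be weakened by asking for the inequality only infinitely often. Let $\Omega$ be the halting probability of $\U^\emptyset$, an irrational number in $(0,1)$. Let $\Omega_s$ be the contribution of the programs of length at most $s$ that halt within $s$ steps.

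\begin{definition}
A real $A$ is \emph{weakly low for $K$} if $K(\s)-K^A(\s)$ does not tend to infinity. It is \emph{low for $\Omega$} if $\Omega$ is Martin-L\"of random relative to $A$, that is, if $n\leq^+K^A(\restr{\Omega}{n})$.
\end{definition}

Lowness for $\Omega$ comes from Nies, Stephan and Terwijn \cite{nst}, and Miller \cite{miller} proved the two notions equivalent. Some random reals are low for $\Omega$, so these notions do not imply membership in $\LK(\deltwo)$. The failure of the converse is the subject of the longest construction in \cite{herbert}.

\begin{thm}[{Herbert \cite[Theorem 4.3]{herbert}}]\label{second}
Some $A\in\LK(\deltwo)$ is neither low for $\Omega$ nor weakly low for $K$.
\end{thm}

We keep two of Herbert's ideas: to prefer extensions of the oracle on which much halting mass appears, and to store in the oracle a little information about a long initial segment of $\Omega$. We search through all extensions of a string, rather than those on a tree under construction, so that each step can be finished before the next begins. This is a quantitative form of the fact, due to Downey, Hirschfeldt, Miller and Nies \cite{dhmn}, that the relativized halting probability is continuous at $1$-generic oracles.

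We need the conditional form of the Kraft--Chaitin Theorem \cite{dh}. Suppose that lists $L_z$ of \emph{requests} $(x,n)$, with $n\in\omega$, are enumerated uniformly in $z$. The \emph{weight} of a list is the sum of $2^{-n}$ over its requests. Then there is a constant $c$ such that $K(x\mid z)\leq n+c$ whenever $(x,n)$ is on $L_z$ and $L_z$ has weight at most $4$. Nothing is assumed about the other lists, as each enumeration can be stopped before its weight exceeds $4$.

\begin{proof}[Proof of Theorem~\ref{second}]
For $\rho\in\twow$, let $D(\rho)$ be the finite set of pairs $(p,\s)$ such that $|p|\leq|\rho|$ and $\U^\rho(p)=\s$ within $|\rho|$ steps, with no query beyond $\rho$. Put
\[
w(\rho)=\Omega_{|\rho|}+\sum_{(p,\s)\in D(\rho)}2^{-|p|}.
\]
This is a recursive function with rational values in $[0,2)$, and neither term decreases when $\rho$ is extended. For $d\in\omega$, call $\rho$ \emph{$d$-saturated} if
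\[
w(\eta)-w(\rho)<2^{1-d}\quad\text{for all }\eta\succeq\rho.
\]
The empty string is $0$-saturated. If $\rho$ is $d$-saturated and $\eta\succeq\rho$, then
\begin{equation}\label{sat}
\Omega-\Omega_{|\rho|}\leq2^{1-d}\qquad\text{and}\qquad\sum_{(p,\s)\in D(\eta)\setminus D(\rho)}2^{-|p|}<2^{1-d}.
\end{equation}
In particular, every $p$ in this sum has $|p|\geq d$.

The plan is to find $d$-saturated strings that take little more than $d$ bits to describe. Given such a string, the descriptions that appear on the next segment of the oracle can be shortened by $d$ bits, which almost repays the cost. The first lemma supplies one segment.

\begin{lemma}\label{extend}
Let $\rho$ be $d$-saturated, let $j,k\in\omega$, and put $z=(\rho,d,j,k,e_k)$. There is a $(d+t_k)$-saturated string $\rho'\succeq\rho0^j1$ such that
\begin{enumerate}
\item[(i)] $K(\rho',t_k\mid z)\leq^+t_k$, and
\item[(ii)] $K(\s\mid z)\leq^+|p|-d$ for all $(p,\s)\in D(\rho')\setminus D(\rho)$.
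\end{enumerate}
The constants do not depend on $z$.
\end{lemma}

\begin{proof}
From $z$ we compute the numbers $u_s=t(e_k,k,s)$ and a chain of strings $\eta_s$, beginning with $\eta_0=\rho0^j1$. At stage $s\geq1$, look for $\eta\succeq\eta_{s-1}$ of length at most $s$ with
\[
w(\eta)-w(\eta_{s-1})\geq2^{1-d-u_s}.
\]
If there is one, let $\eta_s$ be the first and call $s$ a \emph{move}. Otherwise let $\eta_s=\eta_{s-1}$. Since $\rho$ is $d$-saturated, the gains in $w$ total at most $2^{1-d}$, so
\begin{equation}\label{moves}
\sum_{s\text{ a move}}2^{-u_s}\leq1.
\end{equation}
As $u_s\leq t_k$, there are finitely many moves. Let $\rho'$ be the last string in the chain. It is $(d+t_k)$-saturated, because $u_s=t_k$ for large $s$, and a counterexample would cause another move.

For (i), issue the request $((\eta_s,u_s),u_s)$ at stage $0$ and whenever the pair $(\eta_s,u_s)$ changes. The requests issued at moves have weight at most $1$ by \eqref{moves}. Each other request is issued when the nondecreasing sequence $(u_s)$ takes a value for the first time, so these have weight at most $\sum_u2^{-u}=2$. The last request is $((\rho',t_k),t_k)$, and the Kraft--Chaitin Theorem gives (i).

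For (ii), use a second list, with a request $(\s,|p|-d)$ for each pair $(p,\s)$ in $\bigcup_sD(\eta_s)\setminus D(\rho)=D(\rho')\setminus D(\rho)$. By \eqref{sat}, its weight is less than $2$.
\end{proof}

We can now define $A$. Let $c_k=8^ka$, where $a\geq1$ is an integer chosen in the next lemma. Let $\rho_0$ be empty and $d_0=0$. Given a $d_k$-saturated string $\rho_k$, put
\[
n_k=d_k+2c_k,\qquad j_k=\lfloor2^{n_k}\Omega\rfloor-\lfloor2^{n_k}\Omega_{|\rho_k|}\rfloor.
\]
By \eqref{sat}, $0\leq j_k\leq2^{2c_k+1}$. Let $\rho_{k+1}$ be the string given by Lemma~\ref{extend} for $z_k=(\rho_k,d_k,j_k,k,e_k)$, and let $d_{k+1}=d_k+t_k$. Finally, let $A=\bigcup_k\rho_k$.

\begin{lemma}\label{cost}
If $a$ is large enough, then for all $k$,
\[
K(\rho_k,d_k)\leq d_k+c_k\qquad\text{and}\qquad K(z_k)\leq^+d_k+7c_k.
\]
\end{lemma}

\begin{proof}
Assume the first inequality for $k$. The second follows, since $K(j_k)\leq^+4c_k$ and $e_k\leq k\leq c_k$. By Lemma~\ref{extend}(i),
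\[
K(\rho_{k+1},d_{k+1})\leq^+K(z_k)+K(\rho_{k+1},t_k\mid z_k)\leq^+d_{k+1}+7c_k.
\]
None of these constants depends on $k$ or $a$. Take $a$ larger than $K(\rho_0,d_0)$ and than the total constant in the last display. Since $c_0=a$ and $7c_k+a\leq c_{k+1}$, the first inequality holds for all $k$ by induction.
\end{proof}

\begin{lemma}
$A\in\LK(\deltwo)$.
\end{lemma}

\begin{proof}
Fix $b\in\omega$ with $K^A(\s)\leq2|\s|+b$ for all $\s$. Let $p$ be a shortest $\U^A$-description of $\s$. Unless $\s$ is one of the finitely many strings described in $D(\rho_1)$, we have $(p,\s)\in D(\rho_{k+1})\setminus D(\rho_k)$ for some $k\geq1$. Lemmas~\ref{extend}(ii) and~\ref{cost} give
\[
K(\s)\leq^+K(z_k)+K(\s\mid z_k)\leq^+(d_k+7c_k)+(|p|-d_k)=K^A(\s)+7c_k.
\]
By \eqref{sat}, we also have $t_{k-1}\leq d_k\leq|p|\leq2|\s|+b$. Given a $\deltwo$ order $f$, apply Proposition~\ref{growth} to $h(i)=7c_{i+1}$ and the $\deltwo$ order $g(n)=f(\max\{0,\lfloor(n-b)/2\rfloor\})$. This yields $7c_k\leq^+g(t_{k-1})\leq f(|\s|)$, as required.
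\end{proof}

\begin{lemma}
$A$ is neither low for $\Omega$ nor weakly low for $K$.
\end{lemma}

\begin{proof}
Given $\rho_k$, $d_k$ and $k$, we can compute $n_k$ and $\Omega_{|\rho_k|}$. With the oracle $A$ we can also read off $j_k$, since $\rho_k0^{j_k}1\preceq A$. This determines $\lfloor2^{n_k}\Omega\rfloor$, and hence $\restr{\Omega}{n_k}$. By Lemma~\ref{cost},
\[
K^A(\restr{\Omega}{n_k})\leq^+d_k+c_k+k=n_k-(c_k-k).
\]
Since $c_k-k\to\infty$, $A$ is not low for $\Omega$.

The rest is one direction of Miller's theorem, and we include the usual argument (compare \cite{bdnm}). From $\restr{\Omega}{n}$ we can find a stage $s$ with $\Omega_s\geq2^{-n}\lfloor2^n\Omega\rfloor$, so that $\Omega-\Omega_s\leq2^{-n}$. The requests $(\U^\emptyset(p),|p|-n)$, for the halting programs $p$ not counted in $\Omega_s$, have weight at most $1$. Thus $K(\s\mid\restr{\Omega}{n})\leq^+K(\s)-n$ for all but finitely many $\s$, with a constant independent of $n$. So for each $k$ and all but finitely many $\s$,
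\[
K^A(\s)\leq^+K^A(\restr{\Omega}{n_k})+K(\s\mid\restr{\Omega}{n_k})\leq^+K(\s)-(c_k-k),
\]
with a constant independent of $k$. Hence $K(\s)-K^A(\s)\to\infty$.
\end{proof}

The last two lemmas establish Theorem~\ref{second}.
\end{proof}

The construction has room for a free bit at each step. For any real $C$, we may use $2j_k+C(k)$ in place of $j_k$ in $z_k$; the estimates change only by constants independent of $C$. The resulting map $C\mapsto A$ is continuous and injective. We thus recover the existence of a perfect subset of $\LK(\deltwo)$ from \cite{perfect}, with no member low for $\Omega$.

\section{Further Questions}

Corollary~\ref{degrees} places a member of $\KT(\deltwo)$ in every degree above $\mathbf{0}''$. Below $\mathbf{0}'$, the only members are the $K$-trivial reals \cite[Proposition 1.3]{herbert}.

\begin{question}
Which Turing degrees contain a member of $\KT(\deltwo)$?
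\end{question}

The reals of Section 3 fail to be low for $\Omega$ because of the information placed in the numbers $j_k$. Any other choice of these numbers within the same bounds still gives a member of $\LK(\deltwo)$. This freedom may bear on the following question from \cite{herbert}, which we do not settle.

\begin{question}[Herbert]
Must a member of $\LK(\deltwo)$ that is weakly low for $K$ be $K$-trivial?
\end{question}

\end{document}
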